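# A canonical intersection motive of a Shimura variety and the action of the Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wildeshaus extended the Chow motives of Kuga families to the Baily–Borel compactification of a Shimura variety. His intermediate extension is defined up to non-unique isomorphism, and Hecke operators are lifted to it one at a time, by choices. We show that it has a unique coherent Hecke-equivariant structure, and that with this structure it is functorial. Hence the intersection motive is canonical, and the Hecke algebra acts on it as an algebra, modulo rational equivalence. No restriction on the dimension and no regularity condition on the coefficients is needed. We also construct motivic weight truncations for all profiles.

## 1. Introduction

Let $(G,\mathfrak H)$ be pure Shimura data in the sense of [P], with reflex field $E$. As in [W], we assume:

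$(+)$ The connected centre of $G$ is isogenous to the product of a $\mathbb Q$-split torus and a torus with compact group of real points.

We write $G_f=G(\mathbb A_f)$, and similarly for other groups. For a compact open $K\subset G_f$, let $j:S_K\hookrightarrow X_K$ be the Baily–Borel compactification and $m:X_K\to\operatorname{Spec}E$ its structure map. Motives are Beilinson motives [CD] with coefficients in a number field $F$.

Let $V$ be a rational representation of $G$ of Hodge type $\{(-1,0),(0,-1)\}$, possibly zero. It defines mixed Shimura data $(P,\mathfrak X)$ with $P=V\rtimes G$. For $K$ neat and $\Lambda\subset V_f$ a $K$-stable lattice, the mixed Shimura variety of level $\Lambda\rtimes K$ is an abelian scheme $\pi:A_{K,\Lambda}\to S_K$, a *Kuga family*.

### Previous results

- Wildeshaus [W, Thms. 0.1, 0.2] proved that every direct factor $N$ of $\pi_*\mathbb 1$ extends to a Chow motive $j_{!*}N$ on $X_K$ with no nonzero direct factor supported on the boundary. It realizes to the intersection complex. It is unique up to isomorphism, and the kernel of $\operatorname{End}(j_{!*}N)\to\operatorname{End}(N)$ consists of nilpotent elements.
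- Each double coset lifts to an endomorphism of $m_*j_{!*}N$ [W, Thm. 0.5]. The lift is shown to be canonical only if certain radicals vanish [W, Cor. 8.8(b)], and no relations between the lifts are obtained.
- If the boundary of $N$ avoids weights $0$ and $1$, then $j_{!*}N$ is canonical and functorial [W2]. This restricts the coefficients. For Siegel threefolds it holds exactly for regular highest weights [W3].
- Vaish [V] proved canonicity when the abelian varieties in the boundary fibres have dimension at most two. This covers constant coefficients on threefolds and on the Siegel sixfold.
- For PEL data, Cavicchi [Ca] constructed an algebra of motivic endomorphisms surjecting onto the cohomological Hecke algebra. Under weight avoidance it acts on the interior Chow motive. He points out that the operators of [W] do not a priori give an algebra action, and leaves open whether the convolution algebra acts through his algebra.

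### New results

Fix a faithful representation of $G$. Call $g\in G_f$ *small* if the eigenvalues of its $3$-component are $\equiv1\pmod 3$. This condition is open and invariant under conjugation. A compact subgroup is small if all its elements are, and it is then neat.

Let $\mathcal H$ be the category of small compact open subgroups of $G_f$. A morphism $K'\to K$ is a coset $gK$ with $g^{-1}K'g\subset K$. Right translation makes $S=(S_K)$ and $X=(X_K)$ into diagrams indexed by $\mathcal H$.

A **Hecke motive** on $X$, or on a locally closed subdiagram, is a homotopy coherent system of constructible motives $M_K$ and maps $f^*M_K\to M_{K'}$, for $f:K'\to K$ (see §2.1). It is required to satisfy descent:
$$M_K\xrightarrow{\ \sim\ }(f_*M_{K'})^{K/K'}\qquad\text{for }K'\text{ normal in }K. \tag{1}$$

The motives $\pi_*\mathbb 1$ form a Hecke motive $h(A)$ on $S$. A **Kuga motive of degree $r$** is a direct factor of some $h(A)$ whose realization is concentrated in degree $r$. Examples are $\mathbb 1$, the Chow–Künneth components $h^r(A)$, and the factors of $h^1(A)^{\otimes r}$ that Ancona uses to lift algebraic representations in the PEL case (§6).

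**Theorem A.** *Let $N$ be a Kuga motive of degree $r$.*

1. *There is a Hecke motive $IC(N)$ on $X$ with $j^*IC(N)=N$ and $IC(N)_K\cong j_{!*}N_K$ for all $K$.*
2. *Any Hecke motive with these two properties is isomorphic to $IC(N)$ by a unique isomorphism extending the identity of $N$.*
3. *If $N'$ is another Kuga motive of degree $r$, restriction is an equivalence*
$$\operatorname{Map}(IC(N),IC(N'))\xrightarrow{\ \sim\ }\operatorname{Map}(N,N').$$

**Theorem B.** *For every compact open $K\subset G_f$ there are a canonical Chow motive $IH_K(N)$ over $E$ and a canonical homomorphism of $F$-algebras*
$$F[K\backslash G_f/K]\longrightarrow\operatorname{End}_{CHM(E)_F}\bigl(IH_K(N)\bigr).$$
*For neat $K$ one has $IH_K(N)\cong m_*j_{!*}N_K$. The action realizes to the usual action on intersection cohomology. It is functorial in $N$, and compatible with change of level and with the maps $m_*j_!N_K\to IH_K(N)\to m_*j_*N_K$.*

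For $K$ not small, $N_K$ is defined by (1).

Group the boundary strata by the conjugacy class of their parabolic subgroup. This gives subdiagrams $i_k:Z_k\hookrightarrow X$, $1\le k\le s$, which we order by increasing codimension $d_k$.

**Theorem C.** *For each $t\in(\mathbb Z\cup\{\pm\infty\})^s$ there is a canonical extension $j_tN$ of $N$ to a Hecke motive on $X$, functorial in $N$, with the following properties. The $\ell$-adic stalk cohomology of $i_k^*j_tN$ has weights $\le t_k$, and that of $i_k^!j_tN$ has weights $>t_k$. Each of these motives is canonically a direct sum of Hecke motives whose stalk cohomology has a single weight. One has $j_{-\infty}=j_!$ and $j_{+\infty}=j_*$, and $j_tN=IC(N)$ for $t_k=r+d_k$.*

The next statement needs no equivariance of the coefficients. It replaces "in the radical" in [W, 2.12(a)(3a)] by "zero" on each stratum, and makes the nilpotence in [W, Thm. 0.1] uniform.

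**Corollary D.** *Let $K$ be neat and let $N$ be any direct factor of the motive of a Kuga variety over $S_K$, as in [W, Thm. 0.1]. Then the natural map $i_k^!j_{!*}N\to i_k^*j_{!*}N$ is zero for every $k$. The kernel $J$ of $\operatorname{End}(j_{!*}N)\to\operatorname{End}(N)$ satisfies $J^{2^e}=0$, where $e$ is the number of distinct dimensions of boundary strata.*

We do not prove that $J=0$, as [V] and [W2] do in their ranges. Nor do we split $IH_K(N)$ into automorphic components.

### Method

A direct motivic version of Morel's weight truncation [Mo] requires vanishing statements for motivic cohomology that are not known. We prove the corresponding vanishing for Hecke motives. On a boundary stratum, a central element of the Levi quotient gives an automorphism of the identity functor, and it has eigenvalue $2^w$ in weight $w$.

This automorphism is a motivic form of Looijenga's local Hecke operator [Lo]. Its relation to weights in cohomology is due to Looijenga–Rapoport [LR], and truncation by its eigenvalues goes back to Goresky–Harder–MacPherson [GHM]. Splitting motives by eigenvalues follows Deninger–Murre [DM]. Our comparison with $j_{!*}$ uses conservativity, as Vaish's does. Ayoub–Zucker [AZ] constructed a motivic truncation in weight zero by a different method.

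## 2. Preliminaries

### 2.1. Motives on diagrams

Let $\mathcal E\to\mathrm{Sch}_E^{op}$ be the cocartesian fibration of stable $\infty$-categories of motives. A morphism $(Y,M)\to(Y',M')$ consists of $f:Y'\to Y$ and $f^*M\to M'$. For a diagram $Y:I\to\mathrm{Sch}_E$, let $DM(Y)$ be the stable $\infty$-category of functors $I^{op}\to\mathcal E$ lifting $Y$. This is the meaning of "coherent system". Colimits are computed, and isomorphisms detected, level by level.

For a morphism $u$ of diagrams, the levelwise functor $u^*$ has a right adjoint $u_*$, also computed levelwise [HA, 7.3.2.6].

Let $u$ and $i$ be complementary open and closed subdiagrams. Put $i^!=\operatorname{fib}(i^*\to i^*u_*u^*)$. The triangle $i_*i^!M\to M\to u_*u^*M$ gives a fibre sequence of mapping spectra
$$\operatorname{Map}(i^*M,i^!M')\to\operatorname{Map}(M,M')\to\operatorname{Map}(u^*M,u^*M'). \tag{2}$$

The transition maps of $X$ are finite. By proper base change, these functors preserve Hecke motives on unions of the $Z_k$ and $S$. Hecke motives form a thick subcategory, since the invariants in (1) are the image of an averaging idempotent.

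**Lemma 1.** *Let $\rho:I\to J$ be a functor of ordinary categories. Suppose that each fibre $I_y$ is filtered. Suppose also that, for each $x\in I$ and $v:\rho(x)\to y$, the category of morphisms $x\to x'$ over $v$, with $x'\in I_y$, is filtered.*

*Then for every $\infty$-category $\mathcal C$, the functor $\rho^*$ identifies $\operatorname{Fun}(J,\mathcal C)$ with the full subcategory of functors $I\to\mathcal C$ that invert all morphisms in the fibres. The same holds under the dual hypotheses, and for contravariant functors.*

*Proof.* Embed $\mathcal C$ fully faithfully in a cocomplete category. By [HTT, 4.1.3.1], $I_y\to I\times_JJ_{/y}$ is cofinal. So left Kan extension is given by $(\rho_!\Phi)(y)=\operatorname{colim}_{I_y}\Phi$.

If $\Phi$ inverts the morphisms of the weakly contractible category $I_y$, this colimit is $\Phi(x)$ for any $x\in I_y$. Thus the unit is invertible on such $\Phi$, and the counit is always invertible. The variants follow by passing to opposite categories. ∎

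As a first application, consider the category of pairs $(K,\Lambda)$, with morphisms the $gK$ in $\mathcal H$ such that $g^{-1}\Lambda'\subset\Lambda$. Its projection to $\mathcal H$ satisfies the dual hypotheses, because stable lattices exist and can be intersected. The $A_{K,\Lambda}$ form a diagram on this category. Morphisms in the fibres give isogenies, which induce isomorphisms on $\pi_*\mathbb 1$ [DM]. So $\pi_*\mathbb 1$ descends to an object $h(A)$ of $DM(S)$. It satisfies (1) by base change and finite étale descent.

### 2.2. Motives of abelian type

Let $Z$ be smooth over $E$. Let $\mathcal A(Z)$ be the thick subcategory generated by the Tate twists of the motives $b_*\mathbb 1_B$, where $b:B\to Z$ is smooth and proper and its geometric fibres are disjoint unions of abelian varieties. These categories are stable under finite étale direct image.

The motivic weight structure induces a bounded weight structure on $\mathcal A(Z)$. Its heart consists of the direct factors of sums of objects $b_*\mathbb 1_B(n)[2n]$ [W, Rem. 4.4]. We use two known facts about the heart.

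- Its objects are finite dimensional. Hence it is semi-primary, and homologically trivial endomorphisms are nilpotent ([W, Ex. 5.9 and proof of Thm. 5.4], [AK, Thm. 9.2.2]).
- Morphisms in its radical are zero on cohomology, by Lieberman's theorem [W, Thm. 7.12 and proof of Cor. 7.13].

Fix a prime $\ell$. For $C\in\mathcal A(Z)$, the ordinary $\ell$-adic cohomology sheaves $H^n(C)$ are lisse. Their stalks at closed points are Galois representations of number fields, with pure irreducible constituents. The *weights of $H^n(C)$* are the weights of these constituents. If $C$ has motivic weight $\le w$ (resp. $\ge w$), then $H^n(C)$ has weights $\le n+w$ (resp. $\ge n+w$).

The following is a form of Wildeshaus's conservativity theorem [W4].

**Lemma 2.** *An endomorphism $f$ of $C\in\mathcal A(Z)$ with $H^*(f)=0$ is nilpotent. In particular $H^*$ is conservative on $\mathcal A(Z)$.*

*Proof.* Let $C$ have motivic weights in $[v,w]$. We use induction on $w-v$. The case $v=w$ is recalled above.

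If $v<w$, choose a weight filtration
$$C_v\to C\to C_{>v}\xrightarrow{\delta}C_v[1]$$
with $\delta$ in the radical [W, Thm. 2.2]. Choose also a weight filtration $C_{v+1}\to C_{>v}\to C_{>v+1}$.

The composite $C_{v+1}\to C_v[1]$ is a radical morphism of pure objects of the same weight, so it is zero on cohomology. The image of $H^n(\delta)$ is therefore a subquotient of $H^n(C_{>v+1})$, of weights $\ge n+v+2$. The target has weight $n+v+1$. Hence $H^*(\delta)=0$, and the triangle gives short exact sequences in cohomology.

Extend $f$ to an endomorphism of the weight filtration. Its components on $C_v$ and $C_{>v}$ are zero on cohomology, so by induction their $q$-th powers vanish for some $q$. Then $f^{2q}=0$. For conservativity, apply this to the identity of a cone. ∎

We say that $T\in\operatorname{End}(C)$ **detects weights** if, on the stalks of $H^*(C)$ at all closed points, its eigenvalues lie in $2^{\mathbb Z}$ and the generalized eigenspace for $2^w$ has only weight $w$. For Galois modules with an endomorphism, this condition is stable under subquotients, extensions and induction.

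### 2.3. The boundary

We use the following facts from [P], which are recalled in part in [W, §8]. Let $Q\subset G$ be an admissible parabolic subgroup. Let $R$ be its unipotent radical, $L=Q/R$, and $\tilde Q=V\rtimes Q$.

**(F1)** ([P, 6.2, 6.3, 12.3], [W, Lemmas 8.2, 8.3].) Let $\mathfrak H_Q$ be the union of the Baily–Borel boundary components belonging to $Q$. The group $R(\mathbb Q)$ acts trivially on it. The union $Z_{Q,K}$ of the strata of type $Q$ is smooth and equidimensional, and
$$Z_{Q,K}(\mathbb C)=Q(\mathbb Q)\backslash\mathfrak H_Q\times G_f/K.$$
Its closure is obtained by adding strata of smaller dimension. Its fibres over the finite set $Q_f\backslash G_f/K$ are open, closed and defined over $E$. The transition maps are finite étale on $Z_{Q,K}$. For $K'$ normal in $K$, one has $X_K=X_{K'}/K$.

**(F2)** ([P, 4.6–4.11, 4.16].) Let $P_1\lhd\tilde Q$ be the group of the rational boundary components of $(P,\mathfrak X)$ belonging to $\tilde Q$. Let $W_1$ be its unipotent radical and $U_1\subset W_1$ its weight $-2$ part.

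By $(+)$, the weight cocharacter of the pure boundary data is defined over $\mathbb Q$. Up to sign, it lifts to a $\mathbb Q$-cocharacter $\lambda$ of $Q\cap P_1$. It acts by $1$, $x$ and $x^2$ on the Lie algebras of $\tilde Q/W_1$, $W_1/U_1$ and $U_1$ respectively. Its centralizer in $Q$ is a Levi subgroup, which we identify with $L$. The group $\lambda(\mathbb R_{>0})$ acts trivially on $\mathfrak H_Q$. We put
$$a=\lambda(2).$$
This element is central in $L$ and in $\tilde Q/W_1$.

**(F3)** ([W, Lemmas 8.1, 8.4].) The variety $A_{K,\Lambda}$ has a smooth projective toroidal compactification $Y$ whose boundary $\bigcup D_\alpha$ is a strict normal crossings divisor. There is a proper stratified map $p:Y\to X_K$ with $p^{-1}(S_K)=A_{K,\Lambda}$. For a toroidal stratum $O$ over $Z_{Q,K}$, the direct image of $\mathbb 1_O$ belongs to $\mathcal A(Z_{Q,K})$.

**(F4)** ([P, 6.10–6.25, 7.3, 7.17], [W, proofs of Lemmas 8.1, 8.4].) A toroidal stratum over the trivial double coset in (F1) is given by a boundary component $(P_1,\mathfrak X_1)$, an element $g\in\tilde Q_f$ and a cone $\sigma$. Put $K_1=P_{1,f}\cap g(\Lambda\rtimes K)g^{-1}$.

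The mixed Shimura variety $M_1$ of $(P_1,\mathfrak X_1)$ at level $K_1$ is a torus torsor over a torsor under an abelian scheme. The torus is uniformized by $U_1$, and the abelian scheme by $W_1/U_1$. The base is a pure Shimura variety, finite étale over $Z_{Q,K}$.

The stratum is the closed stratum $O_\sigma$ of the relative torus embedding $M_1(\sigma)$. There is an open set $\mathfrak X^+\subset\mathfrak X_1$ which is also a union of components of $\mathfrak X$. The map
$$\varepsilon[x,h]=[x,hg]\qquad(x\in\mathfrak X^+,\ h\in P_{1,f})$$
extends to a local biholomorphism from an analytic neighbourhood of $O_\sigma$ to $Y(\mathbb C)$. It respects the boundaries and identifies $O_\sigma$ with the stratum.

## 3. The local Hecke operator

Fix $Q$ and write $Z=(Z_{Q,K})_K$. Let $Z_K^\flat\subset Z_{Q,K}$ be the fibre over the trivial double coset.

A motive on a finite disjoint union is a family of motives on the pieces. So we may index $DM(Z)$ by the pairs $(K,Q_fgK)$. Such a pair is isomorphic to the trivial pair of level $gKg^{-1}$. Hence restriction is an equivalence
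$$DM(Z)\simeq DM(Z^\flat). \tag{3}$$
Here $Z^\flat$ is indexed by the subcategory $\mathcal I\subset\mathcal H$ that has all the objects, and the morphisms $qK$ with $q\in Q_f$. We write $C^\flat$ for the restriction of $C$.

Let $\mathcal O_Q$ be the category of small compact open subgroups $H\subset Q_f$. Let $\mathcal O_L$ be the category of their images $\bar H\subset L_f$. Morphisms are cosets, as in $\mathcal H$. There are functors
$$\mathcal I\xrightarrow{\rho_1}\mathcal O_Q\xrightarrow{\rho_2}\mathcal O_L,\qquad K\mapsto H=K\cap Q_f\mapsto\bar H.$$

**Lemma 3.** *The functor $\rho_2$ satisfies the hypotheses of Lemma 1, and $\rho_1$ satisfies the dual hypotheses.*

*Proof.* Let $H\in\mathcal O_Q$. There are arbitrarily small compact open subgroups $K_0\subset G_f$ normalized by $H$. For $K_0$ small enough, $K=HK_0$ is small and $K\cap Q_f=H$. So the fibre of $\rho_1$ over $H$ is a nonempty poset closed under intersection. The same is true of its subposet of groups contained in $qK''q^{-1}$, for any $K''\in\mathcal I$ and $q\in Q_f$ with $H\subset qK''q^{-1}$. These are the dual hypotheses.

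For $\rho_2$, let $\Gamma=R_f\rtimes\bar H$ be the preimage of $\bar H$. Its elements are small, since the eigenvalues of an element of $Q$ depend only on its image in $L$. As $R$ is unipotent, every compact subset of $\Gamma$ lies in a compact open subgroup of $\Gamma$. Given finitely many objects and morphisms of the fibre, take such a subgroup containing all the groups and coset representatives involved. This shows that the fibre is filtered.

For the second hypothesis, conjugate by a lift to $Q_f$ to reduce to the case where $v:\bar H'\to\bar H$ is an inclusion. Then $H'\subset\Gamma$, the morphisms over $v$ are represented by elements of $\Gamma$, and the same argument applies. ∎

By strong approximation for $R$,
$$Z_K^\flat(\mathbb C)=L(\mathbb Q)\backslash\mathfrak H_Q\times L_f/\bar H .$$
Thus morphisms in the fibres of $\rho_1$ and $\rho_2$ induce isomorphisms of varieties, and $Z^\flat$ factors through $\mathcal O_L$. By (F2), right translation by $\lambda(n)$ is the identity of $Z_K^\flat$ for all $n\in\mathbb Q_{>0}$.

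Let $C$ be a Hecke motive on $Z$, and let $K''$ be normal in $K$. The group $K$ permutes the pieces of $Z_{Q,K''}$ over $Z_K^\flat$ transitively, and the stabilizer of $Z_{K''}^\flat$ is $(K\cap Q_f)K''$. So (1) gives
$$C_K^\flat=(f_*C_{K''}^\flat)^{K\cap Q_f}. \tag{4}$$
For any $K'\subset K$, apply this with $K''\subset K'$. It shows that $C_K^\flat\to f_*C_{K'}^\flat$ is a split monomorphism, and an isomorphism if $K'\cap Q_f=K\cap Q_f$.

**Lemma 4.** *Let $C$ be a Hecke motive on $Z$ with all levels in $\mathcal A$. Then $C^\flat:\mathcal I^{op}\to\mathcal E$ factors through $\mathcal O_L^{op}$, uniquely and functorially in $C$.*

*Proof.* By (4) and Lemmas 1 and 3, it factors through a functor $H\mapsto C_H$ on $\mathcal O_Q^{op}$. For $H'\subset H$, the map $C_H\to f_*C_{H'}$ is a split monomorphism. If $H'$ is normal, its image is the $H/H'$-invariant part. Both statements follow from (4).

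A morphism in a fibre of $\rho_2$ is an isomorphism followed by an inclusion. So it remains to show that $C_H\to C_{H'}$ is invertible when $H'\subset H$ have the same image $\bar H$. These two motives live on the same variety.

Choose an open normal subgroup of $\bar H$ whose Levi lift lies in $H'$. By taking invariants, it suffices to treat its preimages in $H$ and $H'$. We may therefore assume
$$H=H_R\rtimes\bar H,\qquad H'=H'_R\rtimes\bar H,\qquad H'_R\subset H_R\subset R_f.$$

The weights of $\lambda$ on $\operatorname{Lie}R$ are positive. So $\lambda(n)H\lambda(n)^{-1}\subset H'$ for a sufficiently divisible positive integer $n$. Since $\lambda(n)$ acts trivially on the variety, this gives a split monomorphism $C_{H'}\to C_H$. The cohomology sheaves of $C_H$ and $C_{H'}$ therefore have the same ranks. The complement of $C_H$ in $C_{H'}$ is then zero by Lemma 2. ∎

The central element $a^{-1}$ defines an automorphism of the identity functor of $\mathcal O_L$, and it acts trivially on the varieties. By Lemma 4 and (3), it induces an automorphism
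$$T:C\to C\quad\text{in }DM(Z),$$
**natural in the Hecke motive $C$ with levels in $\mathcal A$**.

It can be computed as follows. Suppose $aHa^{-1}\subset H$, where $H=K\cap Q_f$. Put $K'=K\cap aKa^{-1}$, and consider the two morphisms
$$f_1=1\cdot K,\qquad f_2=aK\ :\ K'\rightrightarrows K.$$
Their images in $\mathcal O_L$ are the identity and $a$. They induce the same isomorphism $Z_{K'}^\flat\cong Z_K^\flat$. If $\theta_1,\theta_2:C_K^\flat\to C_{K'}^\flat$ are the corresponding transition maps, then
$$T=\theta_2^{-1}\theta_1\quad\text{on }C_K^\flat. \tag{5}$$

Call a Hecke motive on $Z$ **tame** if its levels lie in $\mathcal A$ and $T$ detects weights at every level. Tame motives form a thick subcategory. We say that $C$ *has weights in* $\Omega\subset\mathbb Z$ if all the $H^n(C_K)$ do.

**Lemma 5.** *Let $\Omega\subset\mathbb Z$ have complement $\Omega'$.*

1. *Every tame $C$ is a direct sum $C_\Omega\oplus C_{\Omega'}$ of tame motives with weights in $\Omega$ and $\Omega'$.*
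2. *If $C$ and $C'$ are tame with weights in $\Omega$ and $\Omega'$, then the mapping spectrum $\operatorname{Map}(C,C')$ is zero.*

*In particular the decomposition is canonical, and $C=\bigoplus_wC_{\{w\}}$.*

*Proof.* Put $p_n^\Omega(x)=\prod_{w\in\Omega,\,|w|\le n}(x-2^w)$. Define $C_{\Omega'}$ as the colimit in $DM(Z)$ of
$$C\xrightarrow{p_1^\Omega(T)}C\xrightarrow{p_2^\Omega(T)}C\to\cdots,$$
and define $C_\Omega$ symmetrically.

By Lemma 2, $T$ is killed on $C_K$ by a polynomial whose roots are the $2^w$, for $w$ a weight of $H^*(C_K)$. So $C_K$ is a finite sum of generalized eigenobjects, and $(C_{\Omega'})_K$ is the sum of those with $w\in\Omega'$. Hence $C\to C_\Omega\oplus C_{\Omega'}$ is an isomorphism at every level. This proves (1).

In (2), the displayed colimit is zero. So the limit of the induced tower of copies of $\operatorname{Map}(C,C')$ is zero. By naturality of $T$, precomposition with $p_n^\Omega(T)$ agrees on homotopy groups with postcomposition by $p_n^\Omega(T)$. The latter is an automorphism of $C'$, as one checks levelwise. So all maps in the tower are equivalences, and $\operatorname{Map}(C,C')=0$. ∎

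For $Q=G$, the element $a$ acts on $V$ by $2$, and $T$ acts on $h(A)_K$ as $[2]^*$. So $h(A)$ is tame. Lemma 5 then lifts the Deninger–Murre decomposition to a decomposition $h(A)=\bigoplus_rh^r(A)$ into Kuga motives.

## 4. Boundary motives are tame

Let $\mathcal G\subset DM(X)$ be the smallest thick subcategory that contains $j_*h(A)$ and is stable under all the functors $i_{k*}i_k^*$. Its objects are Hecke motives.

**Proposition 6.** *For $M\in\mathcal G$, every $i_k^*M$ is tame.*

It suffices to treat $M=\Phi(j_*h(A))$, where $\Phi$ is a composite of functors $i_{l*}i_l^*$. Let $Q$ be a parabolic subgroup for $Z_k$. By (3), (4) and the naturality of $T$, both conditions of tameness can be checked on $Z_K^\flat$, for a cofinal family of levels $K$.

We use the levels $K$ such that $aHa^{-1}\subset H$ for $H=K\cap Q_f$, and such that $K$ stabilizes a lattice $\Lambda$ with $a\Lambda\subset\Lambda$. These are cofinal. Indeed, take $\Lambda$ graded for $\lambda$. By (F2), $Q_f$ has a basis of neighbourhoods of $1$ that are mapped into themselves by conjugation by $a$. So $\bigcap_{n\ge0}a^{-n}H_0a^n$ is open for every compact open $H_0$, and it can be realized as $K\cap Q_f$ as in Lemma 3.

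Fix such $K$ and $\Lambda$. The maps $f_1,f_2$ of §3 lift to maps $A_{K',a\Lambda}\rightrightarrows A_{K,\Lambda}$. The lift of $f_2$ is the base change of $f_2:S_{K'}\to S_K$.

### 4.1. Geometry of the correspondence

The map $f_2:X_{K'}\to X_K$ is étale along $Z_{K'}^\flat$. To see this, identify it with the projection $X_{K_2}\to X_K$, where $K_2=a^{-1}K'a$. One has $K_2\cap Q_f=H$. Choose $K''\subset K_2$ normal in $K$. The stabilizer in $K$ of a point of $Z_{K''}^\flat(\mathbb C)$ lies in $HK''\subset K_2$. So the two quotients $X_{K''}/K_2$ and $X_{K''}/K$ have the same completed local rings at the images of that point.

Choose an open neighbourhood $X'\subset X_{K'}$ of $Z_{K'}^\flat$ on which $f_2$ is étale. Choose $Y$ as in (F3), and put
$$Y'=Y\times_{X_K,f_2}X',\qquad Y^\flat=p^{-1}(Z_K^\flat).$$
Then $f_2:Y'\to Y$ is étale, and it identifies the part of $Y'$ over $Z_{K'}^\flat$ with $Y^\flat$. The lift of $f_1$ is a rational map from $Y'$ to $Y$.

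For a set $I$ of boundary components, put $D_I=\bigcap_{\alpha\in I}D_\alpha$ and $D_I^\circ=D_I\setminus\bigcup_{\alpha\notin I}D_\alpha$. Each connected component of $D_I^\circ$ is a connected component of a toroidal stratum.

**Lemma 7.** *After shrinking $X'$ around $Z_{K'}^\flat$, the following hold.*

1. *The map $f_1:Y'\to Y$ is a morphism, and $f_1^*D_\alpha=4f_2^*D_\alpha$ for every $\alpha$.*
2. *The map $\varphi=f_1f_2^{-1}$ is an endomorphism of each $O=D_I^\circ\cap Y^\flat$ over $Z_K^\flat$. On the direct image of $\mathbb 1_O$ in $\mathcal A(Z_K^\flat)$, the operator $\varphi^*$ detects weights.*

*Proof.* Take a chart as in (F4), and put $b=gag^{-1}\in aW_{1,f}$. Then $bK_1b^{-1}\subset K_1$. So
$$\psi[x,h]=[x,hb^{-1}]$$
is an algebraic endomorphism of $M_1$.

We have $[x,hb^{-1}]=[ax,ahb^{-1}]$ and $ahb^{-1}\in W_{1,f}h$. By strong approximation for $W_1$,
$$\psi[x,h]=[\gamma ax,h]$$
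for some $\gamma\in W_1(\mathbb Q)$ depending only on $h$. By (F2), $\psi$ therefore has three properties:

- it covers the identity of the pure Shimura variety;
- it is equivariant for multiplication by $2$ on the abelian scheme;
- it is equivariant for the fourth power map of the torus.

Consequently $\psi$ extends to $M_1(\sigma)$, preserves each connected component of $O_\sigma$, and pulls each toric boundary divisor back to four times itself.

Now define $\varepsilon'[x,h]=[x,hga^{-1}]\in A_{K',a\Lambda}(\mathbb C)$. This is the chart at level $a\Lambda\rtimes K'$ attached to $ga^{-1}$, for the cone decomposition pulled back by $f_2$. It has the same group $K_1$ and the same cone, because
$$a^{-1}(a\Lambda\rtimes K')a\cap\tilde Q_f=\Lambda\rtimes H.$$
In particular its composite with the projection to $X_{K'}(\mathbb C)$ extends continuously to a neighbourhood of $O_\sigma$, and sends $O_\sigma$ into $Z_{K'}^\flat$. The definitions give
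$$f_2\varepsilon'=\varepsilon,\qquad f_1\varepsilon'=\varepsilon\psi .$$

The first equality shows that $\varepsilon'$ extends to a local biholomorphism from a neighbourhood of $O_\sigma$ to $Y'(\mathbb C)$. These charts cover the part of $Y'$ over $Z_{K'}^\flat$. The second shows that $f_1$ is holomorphic there, and hence regular there, since it is rational.

Near a connected component of $O_\sigma$, the divisor $\varepsilon^*D_\alpha$ is a sum of toric boundary divisors. So $f_1^*D_\alpha=4f_2^*D_\alpha$ holds there. The locus where (1) fails is Zariski closed in $Y'$, and its image under the proper map $Y'\to X'$ misses $Z_{K'}^\flat$. Removing this image proves (1).

In the chart, $\varphi$ is $\psi|_{O_\sigma}$. A component of a geometric fibre of $O\to Z_K^\flat$ is a torsor under a torus $\mathbb T$ over an abelian variety $B$, and $\varphi$ preserves it. Its Leray spectral sequence has terms
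$$H^u(B)\otimes\textstyle\bigwedge^vX^*(\mathbb T)(-v).$$
Such a term has weight $u+2v$, and $\varphi^*$ acts on it by $2^u4^v$. Direct images for torus torsors and for proper maps commute with passage to fibres. This proves (2). ∎

### 4.2. Dévissage

We now work on the diagrams $\mathbf Y=(Y'\rightrightarrows Y)$ and $\mathbf X=(X'\rightrightarrows X_K)$. An object of $DM(\mathbf Y)$ is a pair of motives $M,M'$ with two maps $\theta_\nu:f_\nu^*M\to M'$.

By Lemma 7(1), the $D_I$ and $D_I^\circ$ have the same preimages under $f_1$ and $f_2$. They define smooth subdiagrams $\mathbf D_I$ and $e_I:\mathbf D_I^\circ\hookrightarrow\mathbf Y$. Let $\mathbb 1\langle n\rangle$ denote $\mathbb 1(-n)$ at both levels, with $\theta_1=4^n$ and $\theta_2=1$.

Let $\mathcal T\subset DM(\mathbf Y)$ consist of the objects $M$ such that each $e_I^*M$ lies in the thick subcategory generated by the $\mathbb 1\langle n\rangle$.

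**Lemma 8.**

1. *All the $e_{I*}\mathbb 1\langle n\rangle$ lie in $\mathcal T$.*
2. *Let $u:\mathbf W\hookrightarrow\mathbf Y$ be the preimage of some $Z_l$, and let $M\in\mathcal T$. Then $u^*M$ lies in the thick subcategory generated by the direct images of the $\mathbb 1\langle n\rangle$ from the subdiagrams $\mathbf D_I^\circ\cap\mathbf W$. Moreover $u_*u^*M\in\mathcal T$.*

*Proof.* This is the argument of [W, Thm. 4.5], keeping track of the two transition maps.

(1) Let $\iota:\mathbf D_{I\cup\{\alpha\}}\hookrightarrow\mathbf D_I$, with $\alpha\notin I$. By purity, $\iota^!\mathbb 1$ is $\mathbb 1(-1)[-2]$ at both levels. Its transition maps are locally constant scalars, which can be read off in the realization. There they are the pullbacks of the class of the divisor in cohomology with supports. By Lemma 7(1) they are $4$ and $1$. Thus $\iota^!\mathbb 1\langle n\rangle\cong\mathbb 1\langle n+1\rangle[-2]$.

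By localization, $\mathbb 1_{\mathbf D_I}\langle n\rangle$ is therefore a successive extension of the objects
$$e_{J*}\mathbb 1\langle n+|J\setminus I|\rangle[-2|J\setminus I|],\qquad J\supset I,$$
each occurring once. The object $\mathbb 1_{\mathbf D_I}\langle n\rangle$ lies in $\mathcal T$. Descending induction on $|I|$ proves (1).

(2) The subdiagram $\mathbf D_I^\circ\cap\mathbf W$ is open and closed in $\mathbf D_I^\circ$. Let $e$ be its inclusion in $\mathbf Y$. Then $e_*\mathbb 1\langle n\rangle$ is a direct factor of $e_{I*}\mathbb 1\langle n\rangle$. So it lies in $\mathcal T$, and $e_*e^*$ preserves $\mathcal T$.

Run through the sets $I$ in order of increasing size, replacing $M$ each time by $\operatorname{fib}(M\to e_*e^*M)$. Each step kills the restriction to the current stratum and leaves the earlier ones unchanged. At the end $u^*M=0$. This proves the first assertion, and applying $u_*$ gives the second. ∎

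*Proof of Proposition 6.* The restriction of $j_*h(A)$ to $\mathbf X$ is $p_*e_{\emptyset*}\mathbb 1$. By proper base change and Lemma 8, the restriction of $M=\Phi(j_*h(A))$ lies in $p_*\mathcal T$.

Restrict further to the diagram $Z_{K'}^\flat\rightrightarrows Z_K^\flat$. By proper base change and Lemma 8(2), the result lies in the thick subcategory generated by the direct images of the $\mathbb 1\langle n\rangle$ from the strata $O$ of Lemma 7.

Consider the objects $(C,C',\theta_1,\theta_2)$ on this diagram such that $C\in\mathcal A$, the map $\theta_2$ is invertible, and $\theta_2^{-1}\theta_1$ detects weights. They form a thick subcategory. It contains the generators: there $\theta_2^{-1}\theta_1=4^n\varphi^*$, and the twist $(-n)$ raises weights by $2n$.

So the levels of $i_k^*M$ lie in $\mathcal A$, and $T$ is defined. By (5), $T$ detects weights. ∎

## 5. Proofs of the main results

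Let $U_k=S\cup Z_1\cup\dots\cup Z_k$. It is open in $X$, and $Z_k$ is closed in $U_k$.

### Construction of the truncations

Put $M^0=j_*N\in\mathcal G$. Given $M^{k-1}\in\mathcal G$, the motive $C^k=i_k^*M^{k-1}$ is tame by Proposition 6. Lemma 5 splits it as $C^k_{\le t_k}\oplus C^k_{>t_k}$. Define
$$M^k=\operatorname{fib}\bigl(M^{k-1}\to i_{k*}C^k_{>t_k}\bigr).$$
The target is a direct factor of $i_{k*}i_k^*M^{k-1}$, so $M^k\in\mathcal G$. Put $j_tN=M^s$.

We have $i_l^*i_{k*}=0$ for $l<k$, $i_l^!i_{k*}=0$ for $l\ne k$, and $i_l^!j_*=0$. It follows that $M^k$ is the direct image of $(j_tN)|_{U_k}$, and that
$$i_k^*j_tN=C^k_{\le t_k},\qquad i_k^!j_tN=C^k_{>t_k}[-1]. \tag{6}$$
The natural map $i_k^!j_tN\to i_k^*j_tN$ is the connecting map of the split triangle $C^k_{\le t_k}\to C^k\to C^k_{>t_k}$. So it is zero.

Now let $M,M'$ be Hecke motives on some $U_k$. Suppose that, for all $l\le k$, the motive $i_l^*M$ is tame of weights $\le t_l$ and $i_l^!M'$ is tame of weights $>t_l$. Applying (2) and Lemma 5(2) to one stratum at a time gives
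$$\operatorname{Map}(M,M')\xrightarrow{\ \sim\ }\operatorname{Map}(j^*M,j^*M'). \tag{7}$$

Thus tameness and the weight inequalities characterize $j_tN$ up to a contractible space of choices, and $j_tN$ is functorial in $N$. With Lemma 5, this proves Theorem C, except for the identification with $IC(N)$.

### Proof of Theorem A

Take $t_k=r+d_k$ and define $IC(N)=j_tN$. Part (3) is a case of (7).

Fix $K$, and let $M'=j_{!*}N_K$ be Wildeshaus's motive, restricted to $U_k$. Write $u:U_{k-1}\hookrightarrow U_k$ and $i=i_k$. Consider the triangle
$$i^*M'\xrightarrow{\alpha}i^*u_*u^*M'\xrightarrow{\beta}i^!M'[1]. \tag{8}$$
Its terms lie in $\mathcal A$, by [W, Thm. 8.5, Cor. 4.10 and proof of Thm. 5.4]. The first has motivic weight $\le0$, and the last has motivic weight $\ge1$.

By [W, Thm. 0.2], $M'$ realizes to the intersection complex of a lisse sheaf placed in degree $r$. The support and cosupport conditions give
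$$H^n(i^*M')=0\ \text{ for }n\ge t_k,\qquad H^n(i^!M'[1])=0\ \text{ for }n<t_k.$$
Combining this with the weight bounds of §2.2, we obtain:

$(*)$ The triangle (8) gives short exact sequences in cohomology. The weights of $H^*(i^*M')$ are $<t_k$, and those of $H^*(i^!M')$ are $>t_k$.

**Existence.** We show by induction on $k$ that $IC(N)_K$ and $j_{!*}N_K$ are isomorphic on $U_k$. An isomorphism on $U_{k-1}$ identifies the middle term of (8) with $C^k_K=C_\le\oplus C_>$.

By $(*)$, the composites
$$i^*M'\to C^k_K\to C_\le\qquad\text{and}\qquad C_>\to C^k_K\to i^!M'[1]$$
are isomorphisms on cohomology. By Lemma 2 they are isomorphisms.

In particular $C_\le$ has motivic weight $\le0$, so $\beta$ vanishes on it by orthogonality. Hence $\beta$ is the projection to $C_>$ followed by an isomorphism. The maps
$$u_*u^*M'\to i_*i^!M'[1]\qquad\text{and}\qquad u_*u^*M'\to i_*C_>$$
therefore have isomorphic fibres. These fibres are $M'$ and $IC(N)_K|_{U_k}$. This proves (1).

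**Uniqueness.** Let $M$ be a Hecke motive as in (2). We show by induction on $k$ that $i_k^*M$ and $i_k^!M$ are tame, of weights $\le t_k$ and $>t_k$ respectively.

The induction hypothesis and (7) identify $M$ with $IC(N)$ on $U_{k-1}$, as Hecke motives. We obtain a triangle of Hecke motives
$$i_k^*M\to C^k\to i_k^!M[1],$$
which is isomorphic to (8) at each level. By Lemma 4, $T$ is defined on all three terms and commutes with the maps. By $(*)$, the cohomology of the outer terms is a subobject and a quotient of that of the tame motive $C^k$. So both are tame, with the required weights.

Now (7), applied in both directions, shows that the identity of $N$ extends uniquely to an isomorphism $M\cong IC(N)$. This completes the proofs of Theorems A and C. ∎

### Proof of Theorem B

For small $K$, put $IH_K(N)=m_*IC(N)_K$. It is a Chow motive, by Theorem A and the properness of $m$. The transition maps make $K\mapsto IH_K(N)$ a contravariant functor on $\mathcal H$.

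Hence, for each motive $B$ over $E$, the space
$$\Pi(B)=\varinjlim_K\operatorname{Hom}\bigl(B,IH_K(N)\bigr),$$
with the limit taken over inclusions, is a smooth representation of $G_f$, functorial in $B$. By (1), $\Pi(B)^K=\operatorname{Hom}(B,IH_K(N))$ for small $K$.

For arbitrary $K$, choose a small open normal subgroup $K'$, and define $IC(N)_K$ by (1). Then $IH_K(N)=m_*IC(N)_K$ is a Chow motive that represents $B\mapsto\Pi(B)^K$. In particular it is independent of $K'$. If $K$ is neat, then $f_*IC(N)_{K'}$ has no nonzero direct factor on the boundary [W, Thm. 0.4]. So $IC(N)_K\cong j_{!*}N_K$ by [W, Thm. 0.1(b)].

The convolution algebra $F[K\backslash G_f/K]$ acts naturally on the $K$-invariants of any smooth representation. By Yoneda's lemma it acts on $IH_K(N)$.

This construction of an action applies to any Hecke motive on $X$ and is natural in it. That gives functoriality in $N$ and the stated compatibilities.

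Finally, a transition map $IC(N)_K\to f_*IC(N)_{K'}$ realizes to a morphism between intermediate extensions, shifted by the same amount, because $f$ is finite. Such a morphism is determined by its restriction to $S_K$. So in the Betti and $\ell$-adic realizations it is the usual map, and the action is the usual one. ∎

### Proof of Corollary D

After pullback to a sufficiently small level $K'$, the given Kuga variety becomes some $A_{K',\Lambda}$. So $N$ is a direct factor of $j^*M$, where $M$ is the Chow motive
$$M=f_*\bigoplus_rIC(h^r(A))_{K'}.$$

The functor $j^*$ is full on Chow motives [W, Prop. 2.5]. Lift the inclusion and the projection to maps $j_{!*}N\to M\to j_{!*}N$. Their composite differs from the identity by a nilpotent element. So $j_{!*}N$ is a direct factor of $M$.

The map $i_k^!M\to i_k^*M$ is zero, by the remark after (6) and finite base change. The same then holds for $j_{!*}N$.

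Let $i$ be the inclusion of the union of all strata of one dimension, and let $U$ be the union of the strata of larger dimension. Work on the union of these two sets. An endomorphism of $j_{!*}N$ that vanishes on $U$ factors as
$$j_{!*}N\to i_*i^*j_{!*}N\to i_*i^!j_{!*}N\to j_{!*}N .$$
A product of two such endomorphisms passes through the zero map $i^!j_{!*}N\to i^*j_{!*}N$, so it vanishes. Repeating this for the $e$ dimensions gives $J^{2^e}=0$. ∎

## 6. Coefficients

We check that the usual coefficient motives are Kuga motives. Write $h^1=h^1(A)$. By the Künneth formula, $(h^1)^{\otimes r}$ is a Kuga motive for $V^r$.

Suppose $V$ has a polarization form that is $G$-invariant up to a character. At each level it gives a projector of $h^1_K\otimes h^1_K$ whose image is isomorphic to $\mathbb L=\mathbb 1(-1)[-2]$. Rescaling the polarization does not change this projector, so it commutes with the transition maps.

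Ancona [An] cuts out his motives by idempotents in the algebra generated by these projectors on pairs of factors, by permutations of the factors, and by $\operatorname{End}_G(V)$ acting on the factors.

**Proposition 9.** *Suppose that a fixed $F$-linear combination of products of these generators is idempotent at every level. Then its images are the levels of a Kuga motive of degree $r$.*

*Proof.* At each level the polarization gives $(h^1)^\vee\cong h^1\otimes\mathbb L^{-1}$. So the groups
$$\operatorname{Hom}(h^1,h^1[-n]),\qquad \operatorname{Hom}(\mathbb L,h^1\otimes h^1[-n]),\qquad \operatorname{Hom}(h^1\otimes h^1,\mathbb L[-n])$$
are isomorphic to a direct factor of the motivic cohomology group $H^{2-n}(A\times_SA,F(1))$ on which $[2]^*$ acts by $4$.

For $n\ge2$ this motivic cohomology vanishes. For $n=1$ it consists of units, which come from the base, so $[2]^*$ acts by $1$. Hence the three groups vanish for $n>0$. So does $\operatorname{Hom}(\mathbb L,\mathbb L[-n])$.

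The corresponding mapping spaces are therefore discrete. The transition maps $f^*h^1_K\to h^1_{K'}$ are isomorphisms, so mapping spaces of these Hecke motives are limits of the levelwise ones. Thus compatible families of such morphisms are automatically coherent, and the images of the polarization projectors form a Hecke motive.

It follows that all the generators lift to endomorphisms of the Hecke motive $(h^1)^{\otimes r}$. The given combination lifts to an endomorphism $\epsilon$ that is idempotent at every level. As in Lemma 5, the colimits along $\epsilon$ and along $1-\epsilon$ give the required direct sum decomposition. ∎

Tate twists can be applied to all the statements. So Theorems A–C hold for these coefficients whether or not their highest weights are regular.
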